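# A short proof that k-term DNF is exactly learnable in time poly(n)·2^Õ(√k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alman, Nadimpalli, Patel and Servedio showed that $k$-term DNF formulas can be learned exactly, from membership and equivalence queries, in time $\mathrm{poly}(n)\cdot 2^{\tilde O(\sqrt k)}$. We give a short, self-contained proof. One biased random pass over a positive example finds, with probability at least $1/2$, all but $O(k\log k)$ literals of a term. The same pass confines a greedy search for the missing literals to $\mathrm{poly}(k)$ variables. One run of multiplicative weights then learns the formula.

## 1. Introduction

Let $f:\{0,1\}^n\to\{0,1\}$ be an unknown OR of at most $k$ terms, where a term is an AND of literals. A *membership query* returns $f(x)$ for a chosen $x$. An *equivalence query* submits a hypothesis $h$, which need not be a DNF. It either confirms that $h\equiv f$ or returns an arbitrary $x$ with $h(x)\ne f(x)$. The learner must find an $h\equiv f$ [2].

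**Previous results.** Valiant's algorithm [12] takes time $n^{O(k)}$. Blum and Rudich [5] achieved $\mathrm{poly}(n,2^k)$, and this bound was reproved in several ways [3, 6, 7, 9]. For large $k$, the $2^{O(n^{1/3}\log k\log n)}$ algorithm of Klivans and Servedio [8] is faster. In 2025, Alman, Nadimpalli, Patel and Servedio [1] gave a randomized algorithm running in time $\mathrm{poly}(n)\cdot2^{\tilde O(\sqrt k)}$. To my knowledge, theirs is the only previous proof of this bound. We reprove it in the following form.

**Theorem.** *For $k\ge2$ and $0<\delta\le 1/2$, a randomized algorithm with membership and equivalence queries exactly learns any $k$-term DNF over $\{0,1\}^n$, with probability at least $1-\delta$, in time*
$$\mathrm{poly}(n)\cdot 2^{O(\sqrt k\,\log^{5/2}k)}\cdot\log(1/\delta).$$
*It never outputs an incorrect hypothesis. It makes at most $2^{O(\sqrt k\log^{5/2}k)}\log(1/\delta)$ equivalence queries, independently of $n$.*

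**What is new.** We keep the representation of [1]. A hypothesis is a threshold of features. Each feature is a *stem* (most of a term) times a low-degree monomial over a small set of auxiliary variables. We replace each of the three substantial arguments in [1].

1. **Finding stems** ([1, §4]). There, a pass in random order is shown to succeed with probability $2^{-\tilde O(\sqrt k)}$, by an induction over families of stripped terms. Here a pass in fixed order succeeds with probability at least $1/2$, by a union bound (Lemma 1). Our stems miss $O(k\log k)$ literals rather than $2k$, which is harmless.
2. **Finding auxiliary variables** ([1, §6]). There, this uses the noise operator, sampling, and a division into short, medium and long terms. Here it is a deterministic greedy walk (Lemma 2). The union bound of Lemma 1 already keeps long terms away from the walk's endpoint.
3. **Combining the two** ([1, §7]). There, Winnow is restarted whenever the features change, and arguments about "impostor" formulas show that the features eventually represent $f$. Here features are added during a single run, and we never need to show that they represent $f$. Each counterexample only has to be classified correctly by the features present just after it is processed (Lemma 4).

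**Borrowed ideas.** Random sweeps, and the idea of protecting one variable of each false term, come from [5] and are also used in [1]. Greedy walks are standard in query learning [2, 6]. Lemma 3 is the usual Chebyshev approximation of AND [11], applied to DNF in [8] and [1]. The weight update is Littlestone's balanced Winnow [10], with features arriving online as in [4]. The proof below quotes no result from these papers.

**Notation.** We assume that no term contains a variable twice, and write $\mathrm{var}(T)\subseteq\{1,\dots,n\}$ for the set of variables of $T$. From now on, "term" means a term of $f$. The point $x^{\oplus j}$ is $x$ with bit $j$ flipped, $x_S$ is the restriction of $x$ to $S$, and $[\,\cdot\,]$ is the $0/1$ indicator.

Round $k$ up to a power of two, and set
$$L=\lceil 8k\ln(2k)\rceil,\qquad d=\lceil\sqrt L\,\ln(8k)\rceil,\qquad W=(3k^2L)^d .$$
Then $W\ge10^4$ and $W=2^{O(\sqrt k\log^{5/2}k)}$.

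## 2. Three lemmas

### Positive examples

> **Sweep**$(y)$, for $f(y)=1$. Start with $w=y$ and $S=\emptyset$. For $j=1,\dots,n$: if $f(w^{\oplus j})=0$, add $j$ to $S$; otherwise toss a coin and flip $w_j$ with probability $1/(4k)$. Return $(w,S)$.

We call the output an *anchor*. Its stem is the condition $x_S=w_S$. An anchor is *good for the term $T$* if:

- **(G1)** $w$ satisfies $T$, $S\subseteq\mathrm{var}(T)$, and $|\mathrm{var}(T)\setminus S|<L$;
- **(G2)** every term with fewer than $k$ literals false at $w$ has fewer than $kL$ variables outside $S$.

**Lemma 1.** *With probability at least $1/2$, Sweep$(y)$ returns an anchor that is good for some term satisfied by $y$.*

*Proof.* Coins are tossed exactly at the variables outside $S$, and the value of $w_j$ after step $j$ is final. We consider two bad events.

First, for each term false at $y$, fix one variable at which $y$ violates it. The probability that any of these at most $k$ variables is flipped is at most $1/4$.

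Second, fix a term $U$. Cut the tosses at variables of $U$, in order of occurrence, into consecutive blocks of $L$. Whatever has happened before, such a toss leaves the corresponding literal of $U$ false with probability at least $1/(4k)$, because one of its two outcomes does so. Hence, for fixed $i$, the probability that the $i$th block is completed with all its literals true is at most
$$\left(1-\tfrac1{4k}\right)^L\le\tfrac1{4k^2}.$$
The probability that this happens for some $U$ and some $i\le k$ is at most $1/4$.

Suppose neither bad event occurs. Then for $1\le i\le k$,
$$\text{a term with at least $iL$ variables outside $S$ has at least $i$ literals false at $w$.}\tag{1}$$
The case $i=k$ is (G2).

The sweep preserves $f(w)=1$, and every term false at $y$ stays false. So the final $w$ satisfies a term $T$ that $y$ also satisfies. No variable of $T$ was flipped, so $T$ was true throughout the sweep. Thus at every step $j\notin\mathrm{var}(T)$ we had $f(w^{\oplus j})=1$, which gives $S\subseteq\mathrm{var}(T)$. Finally, (1) with $i=1$ gives $|\mathrm{var}(T)\setminus S|<L$. ∎

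### Negative examples

> **Pull**$(x,w)$, for $f(x)=0$. Start with $z=x$. While there is a $j$ with $z_j\ne w_j$ and $f(z^{\oplus j})=0$, flip $z_j$. Return $D=\{j:z_j\ne w_j\}$.

This takes $O(n^2)$ membership queries. Every step moves $z$ towards $w$, so $x_j\ne w_j$ for all $j\in D$.

**Lemma 2.** *Let $(w,S)$ be good for $T$. There is a set $V$ of at most $k^2L$ variables such that, for every $x$ with $f(x)=0$, the set $D=\mathrm{Pull}(x,w)$ satisfies*
$$D\cap\mathrm{var}(T)\ne\emptyset\qquad\text{and}\qquad D\setminus S\subseteq V.$$

*Proof.* Let $V$ be the union of $\mathrm{var}(U)\setminus S$ over all terms $U$ with fewer than $k$ literals false at $w$. By (G2), $|V|\le k^2L$.

Let $z$ be the final point of the walk, so $f(z)=0$. Since $T$ is false at $z$ and true at $w$, the set $D$ meets $\mathrm{var}(T)$.

The walk has stopped, so for each $j\in D$ some term $U_j$ is true at $z^{\oplus j}$. This term is false at $z$, so $z$ violates it at the variable $j$ and nowhere else. The terms $U_j$ are therefore distinct, and $|D|\le k$. Now $w$ differs from $z^{\oplus j}$ in $|D|-1<k$ places, so $U_j$ has fewer than $k$ literals false at $w$. As $j\in\mathrm{var}(U_j)$, we get $j\in S\cup V$. ∎

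### A polynomial

**Lemma 3.** *There is a real polynomial $q(s)=\sum_{i=0}^d c_i\binom si$ such that $q(0)=1$, $|q(s)|\le 1/(4k)$ for $s=1,\dots,L$, and $|c_i|\le2^i$ whenever $i\le L$.*

*Proof.* Let $C$ be the Chebyshev polynomial of degree $d$. It satisfies $C(\cos\theta)=\cos d\theta$ and $C(\cosh\theta)=\cosh d\theta$. Put
$$q(s)=\frac{C\bigl(1+(1-s)/L\bigr)}{C(1+1/L)}.$$
For $1\le s\le L$ the numerator lies in $[-1,1]$. Since $\cosh(1/\sqrt L)\le1+1/L$, the denominator is at least $\cosh(d/\sqrt L)\ge\frac12e^{d/\sqrt L}\ge4k$.

Newton's forward difference formula gives $c_i=\sum_{s=0}^i(-1)^{i-s}\binom is q(s)$. As $|q|\le1$ on $\{0,\dots,L\}$, we have $|c_i|\le2^i$ for $i\le L$. ∎

## 3. The algorithm

The learner keeps a list of anchors, initially empty. Each anchor $a=(w,S)$ carries a growing set $R_a$ of variables outside $S$. The *features* are the constant $1$ and, for each anchor $a=(w,S)$, the conjunctions
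$$\phi_{a,I}(x)=[x_S=w_S]\prod_{j\in I}[x_j\ne w_j]\qquad(I\subseteq R_a,\ |I|\le d).$$
Features of different entries in the list are treated as distinct, even if they are equal as functions.

Each feature $\phi$ has two weights $\alpha_\phi$ and $\beta_\phi$. Both are set to $1$ when the feature first appears. Let $\eta=1/(8W)$.

> **Learn.** For $t=1,\dots,W^3$:
>
> 1. Make an equivalence query with
> $$h(x)=\Bigl[\ \sum_\phi(\alpha_\phi-\beta_\phi)\,\phi(x)>0\ \Bigr].$$
> If $h\equiv f$, output $h$ and stop. Otherwise let $x^t$ be the counterexample, and let $b_t=2f(x^t)-1$.
> 2. If $b_t=+1$, run Sweep$(x^t)$ independently $W$ times. Append each resulting anchor $a$ to the list, with $R_a=\emptyset$.
>
>    If $b_t=-1$, then for each anchor $a=(w,S)$, add $\mathrm{Pull}(x^t,w)\setminus S$ to $R_a$, unless this would make $|R_a|>k^2L$.
> 3. For every feature with $\phi(x^t)=1$, including the new ones, multiply $\alpha_\phi$ by $1+\eta b_t$ and $\beta_\phi$ by $1-\eta b_t$.
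>
> If the loop ends, report failure.

**Cost.** There are at most $W^4$ anchors. Each has at most $(k^2L+1)^d\le W$ features, so there are at most $W^5+1$ features in all. The weights are positive rationals with $O(W^3\log W)$ bits. Hence Learn always runs in time $\mathrm{poly}(n,W)$, and it makes at most $W^3$ equivalence queries.

## 4. Analysis

Call a run *lucky* if every round with $b_t=+1$ creates an anchor that is good for some term satisfied by $x^t$. The sweeps of round $t$ use fresh coins, tossed after $x^t$ is chosen. So by Lemma 1, however the counterexamples are chosen, a run is lucky with probability at least $1-W^32^{-W}\ge1/2$.

We show that a lucky run cannot fail. Let $F_t$ be the set of features present after step 2 of round $t$.

**Lemma 4.** *For every lucky run there are reals $\lambda_\phi$, not depending on $t$, such that $\sum_\phi|\lambda_\phi|\le W$ and, for every counterexample $x^t$,*
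$$b_t\sum_{\phi\in F_t}\lambda_\phi\,\phi(x^t)\ \ge\ \frac14 .\tag{2}$$

*Proof.* We choose the coefficients in hindsight. Start with coefficient $-1/2$ on the constant feature and $0$ on all others. For each term $T$ that ever gets a good anchor, let $a(T)$ be the first such anchor. Add $c_{|I|}$ to the coefficient of each feature $\phi_{a(T),I}$ with $I\subseteq\mathrm{var}(T)$. By (G1) and Lemma 3,
$$\sum_\phi|\lambda_\phi|\le\frac12+k\sum_{i=0}^d\binom Li2^i\le\frac12+k(2L+1)^d\le W.$$

Fix a round $t$ and write $x=x^t$. The sum in (2) is $-1/2$ plus one contribution from each term $T$ whose anchor $a=a(T)=(w,S)$ already exists. With $R_a$ as it stands after step 2, this contribution is
$$\sum_{\substack{I\subseteq R_a\cap\,\mathrm{var}(T)\\ |I|\le d}}c_{|I|}\,\phi_{a,I}(x)\;=\;[x_S=w_S]\sum_{i=0}^dc_i\binom si\;=\;[x_S=w_S]\;q(s),$$
where $s$ is the number of $j\in R_a\cap\mathrm{var}(T)$ with $x_j\ne w_j$. By (G1), $s<L$. So the contribution is $1$ if $x_S=w_S$ and $s=0$. Otherwise it has absolute value at most $1/(4k)$.

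*Suppose $b_t=+1$.* Since the run is lucky, $x$ satisfies a term $T$ whose anchor $a(T)=(w,S)$ already exists. Both $x$ and $w$ satisfy $T$, so they agree on $\mathrm{var}(T)\supseteq S$. Thus $T$ contributes $1$, and the sum is at least $-\frac12+1-\frac14=\frac14$.

*Suppose $b_t=-1$.* Take any contributing term $T$, with $a=a(T)=(w,S)$. Every variable ever proposed for $R_a$ lies in the set $V$ of Lemma 2, so the size limit in step 2 never blocks an addition to $R_a$. Hence $\mathrm{Pull}(x,w)\subseteq S\cup R_a$. By Lemma 2 again, $x_j\ne w_j$ for some $j\in\mathrm{var}(T)\cap(S\cup R_a)$. So $x_S\ne w_S$ or $s\ge1$, and $T$ contributes at most $1/(4k)$. The sum is therefore at most $-\frac12+\frac14=-\frac14$. ∎

**Proof of the Theorem.** Suppose that a lucky run fails, so that it receives $W^3$ counterexamples. We bound its final weights in two ways.

*All weights are small.* Step 3 changes the total weight $\sum_\phi(\alpha_\phi+\beta_\phi)$ by
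$$\eta\,b_t\sum_{\phi\in F_t}(\alpha_\phi-\beta_\phi)\,\phi(x^t).$$
Features created in round $t$ have $\alpha_\phi=\beta_\phi$, so this sum equals the one that determined $h(x^t)$. Since $h$ was wrong on $x^t$, the change is at most $0$. The total weight thus increases only when a feature is created, and then by $2$. So every weight is at most $2(W^5+1)\le4W^5$.

*Some weight is large.* Let $\sigma_\phi=\sum_{t:\,\phi\in F_t}b_t\,\phi(x^t)$. Summing (2) over all rounds gives $\sum_\phi\lambda_\phi\sigma_\phi\ge W^3/4$. Since $\sum_\phi|\lambda_\phi|\le W$, some feature has $|\sigma_\phi|\ge W^2/4$. The inequality $\ln(1+u)\ge u-u^2$, valid for $|u|\le1/2$, gives
$$\ln\alpha_\phi\ge\eta\sigma_\phi-\eta^2W^3,\qquad\ln\beta_\phi\ge-\eta\sigma_\phi-\eta^2W^3 .$$
One of these two lower bounds is at least $W/32-W/64=W/64$.

Together the bounds give $e^{W/64}\le4W^5$, which is false for $W\ge10^4$. So every lucky run succeeds, and Learn succeeds with probability at least $1/2$.

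Repeating Learn up to $\lceil\log_2(1/\delta)\rceil$ times reduces the failure probability to at most $\delta$. Any hypothesis it outputs has been confirmed by an equivalence query. The time and query bounds follow from Section 3 and $W=2^{O(\sqrt k\log^{5/2}k)}$. ∎

**Remark.** The learner need not know $k$. The cost bound of Section 3 holds for every target function, so one can try $k=2,4,8,\dots$ in turn. With probability at least $1-\delta$, this stops within the bounds of the Theorem.
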